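\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Existence, uniqueness and oscillation of radial singular solutions for the $N$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study radial solutions of $-\Delta_N u=f(u)$ that blow up at the centre of a ball in $\RR^N$, $N\ge2$. We prove that such solutions exist for every positive continuous $f$, and in particular for every super-exponential one. For a class of nonlinearities modelled on $e^{u^\mu}$, we show that the singular solution is unique if $\mu>N/(N-1)$, while an open set of data produces singular solutions if $1<\mu\le N/(N-1)$. For $N=2$ this proves a conjecture of Kikuchi and Kumagai. We also describe the blow-up of every singular solution in this class.
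\end{abstract}

\noindent{\bf Keywords:} $N$-Laplace equation; singular solutions; uniqueness; Trudinger--Moser growth.

\noindent{\bf Mathematics Subject Classification:} 35J92, 35B40, 35A02.

\section{Introduction}

Fix $N\ge2$ and write $B_R=\{x\in\RR^N:|x|<R\}$. This paper concerns the unbounded solutions of
\[
(P_R^*)\qquad
\begin{cases}
-\Delta_Nu=f(u)\quad\text{in }\mathcal D'(B_R\setminus\{0\}),\\
u\ge0\text{ is radial},\quad u\in L^\infty_{\rm loc}(\overline B_R\setminus\{0\}).
\end{cases}
\]
We call them \emph{singular solutions}. The radius $R$ is not prescribed, and two singular solutions that agree near the origin are identified. Of the next two conditions, the first is always in force and the second is used only where stated.

\medskip
\noindent$(f_1)$ {\it $f:[0,\infty)\to[0,\infty)$ is continuous, and positive on $[y_0,\infty)$ for some $y_0\ge0$;}

\smallskip
\noindent$(f_2)$ {\it $f(y)+\kappa y^{N-1}$ is nondecreasing for some $\kappa\ge0$.}
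\medskip

One says that $f$ is \emph{sub-exponential} if $f(y)\le Ce^{\beta y}$ for some $C,\beta>0$, and \emph{super-exponential} otherwise. Our starting point is a result of {\sc Ghergu, Giacomoni} and {\sc Prashanth} \cite{GGP}, whose first assertion goes back to {\sc Brezis--Lions} \cite{BL} and {\sc V\'eron} \cite{Ve}.

\begin{theorem}\label{known}
Assume $(f_2)$. Every solution of $(P_R^*)$ satisfies, for some $\alpha\ge0$,
\[
(P_{\alpha,R})\qquad -\Delta_Nu=f(u)+\alpha\delta_0\quad\text{in }\mathcal D'(B_R),\qquad f(u)\in L^1(B_R).
\]
If $f$ is super-exponential, then $\alpha=0$. If $f$ is sub-exponential and $\alpha=0$, then $u$ is bounded.
\end{theorem}

\noindent Three questions remain.

\medskip
\noindent{\it (Q1) Does every super-exponential $f$ admit a singular solution?}

\smallskip
\noindent{\it (Q2) When is the singular solution unique?}

\smallskip
\noindent{\it (Q3) How does an arbitrary singular solution behave near the origin?}
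\medskip

Singular solutions for particular super-exponential $f$ were found by {\sc Dhanya--Giacomoni--Prashanth} \cite{DGP} and {\sc Ibrahim--Kikuchi--Nakanishi--Wei} \cite{IKNW} when $N=2$, and in \cite{GGP} for all $N$. The last paper also proves a pointwise upper bound and an integral lower bound, and leaves the exact behaviour open. For $N=2$, {\sc Fujishima--Ioku--Ruf--Terraneo} \cite{FIRT} and {\sc Kikuchi--Kumagai} \cite{KK} constructed one singular solution, with a precise expansion, for wide classes of smooth $f$ of regular growth. {\sc Kumagai} \cite{Ku} obtained singular solutions as subsequential limits of bounded ones when $f$ is convex and supercritical in the sense of Trudinger--Moser. The oscillations of these bounded solutions were studied by {\sc McLeod--McLeod} \cite{MM} and {\sc Naimen} \cite{Na}.

For the Laplacian in dimension three or more, the singular solution is unique when $f$ has regular supercritical growth; see {\sc Serrin--Zou} \cite{SZ} and {\sc Miyamoto--Naito} \cite{MN}. The planar case is left open in \cite{Ku}. In \cite[Remark 1.1]{KK} it is conjectured that there is exactly one singular solution for supercritical $f$, and infinitely many for subcritical $f$.

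We answer (Q1) affirmatively and without any structural condition: $(f_1)$ alone gives a singular solution (Theorem \ref{exist}). Under $(f_2)$, therefore, $(P_{0,R})$ has an unbounded solution for some $R$ if and only if $f$ is super-exponential. The other two questions are treated in the following class.

\begin{definition}\label{index}
We say that $f$ has \emph{index} $q\in[1,\infty)$ if $g=\log f$ satisfies:

\smallskip
\noindent$(g_1)$ for large $y$, $g$ is of class $C^4$ with $g'>0$ and $g''>0$;

\smallskip
\noindent$(g_2)$ $\Lambda:=2-g'g'''/(g'')^2\to q$ and $g'\Lambda'/g''\to0$ as $y\to\infty$.

\smallskip
\noindent We call $f$ \emph{supercritical}, \emph{critical} or \emph{subcritical} when $q<N$, $q=N$ or $q>N$, respectively. Some statements also require a rate:

\smallskip
\noindent$(g_3)$ $|\Lambda-q|+|g'\Lambda'/g''|=O(g^{-\delta})$ for some $\delta>0$.
\end{definition}

If $f(y)=y^k e^{y^\mu+cy^\nu}$ for large $y$, with $\mu>1$, $\nu<\mu$ and $k,c\in\RR$, then $q=\mu/(\mu-1)$ and $(g_3)$ holds. Thus $q=N$ corresponds to the Trudinger--Moser exponent $\mu=N/(N-1)$. The functions $e^{e^y}$ and $e^{e^{e^y}}$ have index $1$. The hypotheses of \cite{KK} imply $(g_1)$ and $(g_2)$; see Remark \ref{KKrem}.

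Regarding (Q2), every $f$ of index $q$ has a distinguished singular solution $u_*$ (Theorem \ref{princ}). If $q<N$ there is no other, and the bounded solutions converge to $u_*$ as $u(0)\to\infty$ (Theorem \ref{uniq}). If $q>N$, or if $q=N$ and $(g_3)$ holds, all Cauchy data near those of $u_*$ give singular solutions (Theorem \ref{mult}). This proves the conjecture of \cite{KK} and extends it to every $N$.

Question (Q3) is answered in Theorem \ref{asym}. Every singular solution $u\ne u_*$ crosses $u_*$ infinitely often, and we compute the size of the oscillations. For $f=e^{u^\mu}$ it follows that
\[
u(x)\big/\big(N\log(1/|x|)\big)^{1/\mu}\to1\qquad\text{as }x\to0
\]
for all singular solutions if and only if $\mu\ne N/(N-1)$. At the critical exponent, the lower limit of this ratio can be any number in $(0,1]$. We do not decide whether it can be $0$, and we do not settle (Q2) when $q=N$ and $(g_3)$ fails.

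The existence proof rests on plane topology. For the other results we compare $u$ with $u_*$ through a Lyapunov function, a strategy already present in \cite{MM,MN,KK}. Here the two solutions are compared at equal heights rather than at equal radii. This gives the exact system \eqref{rel}, and the identity \eqref{Lprime}, in which one term changes sign at $q=N$.

\section{Preliminary results}

Put $m=N-1$. As in \cite{GGP}, we set $t=N\log(N/|x|)$ and $y(t)=u(x)$. A solution of $(P_R^*)$ becomes a nonnegative $C^1$ solution, on a half-line, of
\begin{equation}\label{EF}
-\big(|y'|^{m-1}y'\big)'=e^{-t}f(y).
\end{equation}
Such a $y$ is concave, so $p=y'$ decreases to a limit $p_\infty\ge0$, and $\int^\infty e^{-t}f(y)\,dt<\infty$. Since our hypotheses are slightly weaker than those of \cite{GGP}, we recall why Theorem \ref{known} holds.

\begin{proof}[Proof of Theorem \ref{known}]
The flux through a sphere is $|S^{N-1}|(Np)^m$, so $(P_{\alpha,R})$ holds with $\alpha=|S^{N-1}|(Np_\infty)^m$. Let $F(y)=f(y)+\kappa y^m$. By $(f_2)$ we have $e^{-t}F(y(t))\le\int_t^\infty e^{-t'}F(y(t'))\,dt'\le C$. If $p_\infty>0$, then $t\le y/p_\infty+C$, and $f$ is sub-exponential. If $p_\infty=0$ and $f$ is sub-exponential, then $y=o(t)$. Hence $p^m\le Ce^{-t/2}$, and $y$ is bounded.
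\end{proof}

Where $p>0$ we may take $y$ as the independent variable. With $z=e^{-t}$ and $P=p^N$, equation \eqref{EF} becomes
\begin{equation}\label{sys}
\frac{dz}{dy}=-zP^{-1/N},\qquad \frac{dP}{dy}=-\frac Nm\,zf(y),\qquad (z,P)\in Q:=(0,\infty)^2 .
\end{equation}
The right-hand side is continuous in $y$ and smooth in $(z,P)$. So solutions are unique and depend continuously on their data. Every solution continues backward to $y=y_0$: in that direction $P$ increases, and $z$ grows at most exponentially.

A singular solution has $p>0$ everywhere, so it gives a solution of \eqref{sys} on $[y_0,\infty)$. Conversely, along such a solution $t=-\log z$ is increasing and convex in $y$, and its inverse is an unbounded solution of \eqref{EF}. Thus \emph{singular solutions correspond exactly to the solutions of \eqref{sys} on $[y_0,\infty)$.}

If the maximal interval of a solution is $[y_0,\gamma)$ with $\gamma<\infty$, then $(z,P)\to(\zeta,0)$ as $y\uparrow\gamma$, for some $\zeta\ge0$. Indeed, both components decrease, and a positive limit of $P$ would keep $\log z$ bounded. We now parametrise these solutions.

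\begin{prop}\label{term}
For every $\gamma>y_0$ and $\zeta\ge0$, exactly one solution of \eqref{sys} on $[y_0,\gamma)$ tends to $(\zeta,0)$ as $y\uparrow\gamma$. Its value $\Psi(\gamma,\zeta)$ at $y_0$ defines a continuous injective map $\Psi:(y_0,\infty)\times[0,\infty)\to Q$, and $\Psi(\gamma,0)\to(0,0)$ as $\gamma\downarrow y_0$.
\end{prop}

\begin{proof}
Along any solution,
\begin{equation}\label{mass}
\frac{d}{dy}P^{m/N}=f(y)\frac{dz}{dy}.
\end{equation}
Consider solutions with a limit $(\zeta,\epsilon)$ at $\gamma$, where $\zeta\ge\epsilon^{m/N}\ge0$ and $\gamma,\zeta$ range over bounded sets. By \eqref{mass}, with uniform constants,
\[
\max\{\zeta,cP^{m/N}\}\le z\le\zeta+CP^{m/N}.
\]
Inserting this in the equation for $P$ gives
\[
c(\gamma-y)^N\le P\le\epsilon+C(\gamma-y).
\]
Hence, if $(\gamma_n,\zeta_n,\epsilon_n)\to(\gamma,\zeta,0)$, a subsequence of the corresponding solutions converges on $[y_0,\gamma)$ to a solution with limit $(\zeta,0)$. Taking $\epsilon_n\downarrow0$ and $\zeta_n=\zeta+\epsilon_n^{m/N}$ gives existence. Taking $\epsilon_n=0$ gives the continuity of $\Psi$, once uniqueness is known. The same bounds give the last assertion. Injectivity holds because the value at $y_0$ determines the maximal solution.

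For uniqueness, let $(z,P)$ and $(\tilde z,\tilde P)$ both tend to $(\zeta,0)$. Then $\tilde z/z\to1$ as $y\uparrow\gamma$. This is clear if $\zeta>0$. If $\zeta=0$, then \eqref{mass} gives $z\sim P^{m/N}/f(\gamma)$, whence $P^{1/N}\sim(\gamma-y)/m$, and likewise for the other solution.

Fix $0<\eta<1/(Ne^2)$. Choose $I=[\gamma',\gamma)$ so short that $d:=\sup_I|\log(\tilde z/z)|\le1$ and $1-f/f_+\le\eta$ on $I$, where $f_+=\sup_If$. Since $P=\frac Nm\int_y^\gamma zf$, we also have $|\log(\tilde P/P)|\le d$ on $I$. By \eqref{mass},
\[
z=\zeta+\frac{P^{m/N}}{f_+}+Z,\qquad Z:=\int_y^\gamma\Big(1-\frac f{f_+}\Big)zP^{-1/N}\in[0,\eta z].
\]
Comparing with the same formula for $\tilde z$, we get
\[
\tilde z\le e^{md/N}(z-Z)+e^{2d}Z\le\big[e^{md/N}+\eta(e^{2d}-1)\big]z .
\]
The same holds with the two solutions exchanged. Therefore $d/N\le e^d-e^{md/N}\le\eta(e^{2d}-1)\le\eta e^2d$, which forces $d=0$.
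\end{proof}

The case $\zeta=0$ gives the bounded radial solution with $u(0)=\gamma$. We denote it by $u_\gamma$.

\section{Existence of singular solutions for arbitrary $f$}

This section answers (Q1).

\begin{theorem}\label{exist}
Under $(f_1)$ alone, there are $R>0$ and a solution $u$ of $(P_R^*)$ with $u=y_0$ on $\partial B_R$ and $u(x)\to\infty$ as $x\to0$.
\end{theorem}

We first prove a lemma of classical continuum theory; the argument is close to that of {\sc Borsuk} \cite{Bo}. It relies on Janiszewski's theorem \cite[\S61.I]{Kur}: \emph{if two compact connected subsets of the sphere $S^2$ have a disconnected intersection, then their union separates $S^2$.}

\begin{lemma}\label{top}
Let $\varphi:[0,\infty)\to S^2$ be continuous and injective, with compact image $Y$. Then $S^2\setminus Y$ is not connected.
\end{lemma}

\begin{proof}
Suppose that it is. The set $Y$ is a countable union of arcs, so $S^2\setminus Y$ is dense by Baire's theorem. Thus the complement of any subset of $Y$ contains a dense connected set, and is connected. By Janiszewski's theorem, any two compact connected subsets of $Y$ have a connected intersection.

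Let $C_n\subset Y$ be the closure of $\varphi([n,\infty))$. For $k>n$, the set $C_n\cap\varphi([0,k])$ is a subarc containing $\varphi([n,k])$. It follows that $C_n=\varphi([\alpha_n,\infty))$ for a nondecreasing sequence $\alpha_n$. The compact set $C=\bigcap_nC_n$ is nonempty. Hence $\alpha=\sup_n\alpha_n$ is finite and $C=\varphi([\alpha,\infty))$.

For $n>k>\alpha$, the set $\varphi([n,\infty))$ lies in $C\setminus\varphi([\alpha,k])$, and its closure contains $C$. So the compact sets $\varphi([\alpha,k])$ are nowhere dense in $C$. They cover $C$, which contradicts Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Suppose that no solution of \eqref{sys} exists on $[y_0,\infty)$. Then $\Psi$ is a bijection onto $Q$. The set $E=\Psi\big((y_0,\infty)\times(0,\infty)\big)$ is connected, and it is open by invariance of domain.

Identify the one-point compactification $Q\cup\{\infty\}$ with $S^2$. Put $\varphi(0)=\infty$ and $\varphi(h)=\Psi(y_0+h,0)$ for $h>0$. Since $(0,0)\notin Q$, Proposition \ref{term} shows that $\varphi$ is continuous and injective. Its image is the compact set $S^2\setminus E$. This contradicts Lemma \ref{top}.
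\end{proof}

Combining this with Theorem \ref{known} gives:

\begin{cor}
Assume $(f_2)$. Then some $(P_R^*)$ has an unbounded solution that solves $(P_{0,R})$ if and only if $f$ is super-exponential.
\end{cor}

\section{The principal singular solution}

From now on $f$ has index $q$. For a solution $u$, we define, wherever $u$ is large,
\[
X_u=\frac{g'(u)^{N+1}}{m\,g''(u)}\,f(u)\,e^{-t},\qquad e^{-t}=\Big(\frac{|x|}{N}\Big)^N .
\]
For $N=2$, the existence part of the next theorem is due to \cite{FIRT,KK}, under stronger hypotheses and with a finer remainder in \cite{KK}. What we shall need most is the limit of $\theta$.

\begin{theorem}\label{princ}
There is a singular solution $u_*$ with $X_{u_*}=1+O(t^{-1/2})$ that has the following properties. Let $t_*(y)$, $p_*(y)$, $P_*(y)$ be the associated functions, take $\tau=t_*(y)$ as a variable, and set
\[
b=-\frac{d}{d\tau}\log P_*>0,\qquad \theta=\frac{d}{d\tau}\frac1b .
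\]
Then, as $\tau\to\infty$,
\begin{equation}\label{lim}
\tau\sim g(y),\qquad g'(y)p_*\to1,\qquad \theta\to\frac qN,\qquad \tau b\to\frac Nq .
\end{equation}
Under $(g_3)$, the last two limits hold with an error $O(\tau^{-\delta})$ for some $\delta\in(0,1/2]$.
\end{theorem}

\begin{proof}
{\it Step 1: The equation for $\log X$.}
Let $s=g(y)$, let a dot denote $d/ds$, and put $a=g''/(g')^2$. Then $(\log g')^{\displaystyle\cdot}=a$ and $(1/a)^{\displaystyle\cdot}=\Lambda$. In particular $a\sim1/(qs)$ and $\log g'=O(\log s)$. Also $\dot\Lambda/a=g'\Lambda'/g''$. So the nonincreasing function
\[
\omega(s)=s^{-1/2}+\sup_{[s,\infty)}\big(|\Lambda-q|+|\dot\Lambda|/a\big)
\]
tends to $0$, and it does so at a power rate under $(g_3)$.

Put $v=g'(y)p$ and $X=(g')^me^{s-t}/(ma)=e^{-\phi}$. System \eqref{sys} reads
\[
\dot v=a\,(v-Xv^{-m}),\qquad \frac1v=1+(m+\Lambda)a+\dot\phi .
\]
Writing $w=1+(m+\Lambda)a+\dot\phi$, we see that it is equivalent, as long as $w>0$, to
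\[
\ddot\phi=a\big(e^{-\phi}w^{N+1}-w\big)-\dot\Lambda a+(m+\Lambda)\Lambda a^2 .
\]
For bounded $\phi$ and $\dot\phi$, Taylor's formula turns this into
\[
\ddot\phi-Na\dot\phi+a\phi=(m+\Lambda)(N+\Lambda)a^2-\dot\Lambda a+a\,O(\phi^2+\dot\phi^2+a^2).
\]
Set $\phi=(m+q)(N+q)a+\psi$ and $\mathcal E=\psi^2+\dot\psi^2/a$. Since $\dot a=O(a^2)$ and $\ddot a=O(a^3)$, we obtain, while $\mathcal E\le1$,
\[
\ddot\psi-Na\dot\psi+a\psi=h,\qquad |h|\le C(\omega a^2+a\mathcal E).
\]

{\it Step 2: A solution with small $\mathcal E$.}
We have
\[
\dot{\mathcal E}=(2N+\Lambda)\dot\psi^2+2\dot\psi h/a\ \ge\ -2\sqrt{\mathcal E}\,|h|\,a^{-1/2}.
\]
Solve backward from $s=n$ with $\psi(n)=\dot\psi(n)=0$. If $\mathcal E\le D^2\omega^2/s\le1$ on $[s_1,n]$, then
\[
\sqrt{\mathcal E(s_1)}\le\int_{s_1}^n|h|\,a^{-1/2}\,ds\le C_1\big(1+D^2\omega(s_1)\big)\,\omega(s_1)\,s_1^{-1/2},
\]
where $C_1$ is independent of $D$, $s_1$ and $n$. Take $D=3C_1$, and take $s_0$ large, with $D^2\omega(s_0)\le1$. By continuity, the solution exists on $[s_0,n]$ and satisfies $\mathcal E\le D^2\omega^2/s$ there. Letting $n\to\infty$ along a subsequence, we find a solution on $[s_0,\infty)$ with
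\[
\phi=O(s^{-1/2}),\qquad\dot\phi=O(\omega/s).
\]
It defines a singular solution $u_*$, for which
\[
X=1+O(s^{-1/2}),\qquad 1-v=(m+q)a+O(\omega a),\qquad \tau=s+O(\log s).
\]

{\it Step 3: The functions $b$ and $\theta$.}
By \eqref{sys},
\begin{equation}\label{bform}
b=\frac Nm\,e^{g(y)-\tau}p_*^{-m}=NaXv^{-m}=Na\,(1+O(\omega)).
\end{equation}
Differentiating the logarithm of the first expression gives $\frac{d}{d\tau}\log(1/b)=1-v-\frac mNb$. Hence
\[
\theta=\frac{1-v}{b}-\frac mN=\frac qN+O(\omega).
\]
The assertions about $\tau b$ follow by integrating $\theta$.
\end{proof}

\begin{remark}\label{KKrem}
In \cite{KK} it is assumed that $\mathcal H=gg''/(g')^2\to1/q$ and that $\mathcal H^{(k)}=O((g'/g)^k)$ for $k=1,2,3$. It is shown there that $g$ is eventually increasing and that $q\ge1$. As a function of $\log s$, $\mathcal H$ then converges and has three bounded derivatives, so its first two derivatives tend to $0$. Since $\Lambda=(s/\mathcal H)^{\displaystyle\cdot}$, conditions $(g_1)$ and $(g_2)$ follow, with the same $q$.
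\end{remark}

\section{Comparison with the principal solution}

Given another solution of \eqref{sys}, we put
\[
\xi=t(y)-t_*(y),\qquad\rho=P(y)/P_*(y),
\]
and regard both as functions of $\tau=t_*(y)$. Primes on such functions denote $d/d\tau$. Then \eqref{sys} is equivalent to
\begin{equation}\label{rel}
\xi'=\rho^{-1/N}-1,\qquad\rho'=b\,(\rho-e^{-\xi}).
\end{equation}
Singular solutions correspond to solutions of \eqref{rel} on a half-line, and $u_*$ corresponds to $(\xi,\rho)\equiv(0,1)$. At equal heights, $X_u=e^{-\xi}X_{u_*}$. Below, $\tau\ge\tau_0$ for a large $\tau_0$ that depends only on $f$ and $N$.

\begin{lemma}\label{apriori}
Every singular solution, and every $u_\gamma$, satisfies
\begin{equation}\label{region}
0<\rho\le5,\qquad be^{-\xi}\le10 .
\end{equation}
\end{lemma}

\begin{proof}
We use the energy of {\sc Atkinson} and {\sc Peletier} \cite{AP}, in the form given in \cite{GGP}. With $v=g'(y)p$ and $w=g(y)-t$, set
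\[
\mathcal A=p^m\Big(1-\frac mNv\Big)-e^w,\qquad\text{so that}\qquad \frac{d\mathcal A}{dt}=-\frac mN\,p^{N+1}g''(y)\le0 .
\]
Suppose that $\mathcal A=-2c<0$ at some time. At any later time with $e^w\le c$ we have $v>N/m$, and so $dw/dt=v-1>1/m$. Hence $e^w\ge c$ eventually, which contradicts $\int^\infty e^w\,dt<\infty$.

Thus $\mathcal A\ge0$, which gives $v\le N/m$ and $e^w\le p^m$. Since $(N/m)^N\le4$ and $g'p_*\to1$, the first inequality yields $\rho\le5$. By \eqref{bform}, the second yields $be^{-\xi}\le\frac Nm\rho^{m/N}\le10$.
\end{proof}

\begin{lemma}\label{osc}
For a singular solution $u\ne u_*$, the zeros of $\rho-1$ form a sequence tending to infinity, along which $\xi$ is alternately positive and negative.
\end{lemma}

\begin{proof}
At a zero of $\rho-1$ we have $\xi\ne0$, and $\rho'$ has the sign of $\xi$. So it is enough to exclude that $\rho-1$ eventually keeps one sign. In that case $\xi$ is eventually monotone, and $e^{-\xi}\to l\in[0,\infty]$. Since $\rho$ is bounded and $\int^\infty b=\infty$,
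\begin{equation}\label{avg}
\rho(\tau)=\int_\tau^\infty e^{-\xi(\tau')}\,b(\tau')\exp\Big(-\int_\tau^{\tau'}b\Big)\,d\tau' .
\end{equation}
This is an average of $e^{-\xi}$ over $(\tau,\infty)$. Hence $\rho\to l$, and $l\le5$.

If $l=0$, then $\xi$ increases to $\infty$ and $\rho\le e^{-\xi}$. So $\xi'\ge e^{\xi/N}-1$, and $\xi$ blows up in finite time, which is impossible.

If $l>0$, then $\xi$ converges and $\xi'\to l^{-1/N}-1$. So $l=1$ and $\xi\to0$. If $\rho<1$ eventually, then $\xi$ increases to $0$, and \eqref{avg} gives $\rho>1$. If $\rho>1$ eventually, then $\xi$ decreases to $0$, and \eqref{avg} gives $\rho<1$. Both are contradictions.
\end{proof}

We call the zeros with $\xi>0$ \emph{upward crossings} and the others \emph{downward crossings}. Introduce the nonnegative functions
\[
W(\rho)=\rho-\frac Nm\rho^{m/N}+\frac1m,\qquad V(\xi)=e^{-\xi}-1+\xi,\qquad U(\xi)=1-(1+\xi)e^{-\xi},
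\]
and set
\[
M=e^{-\xi}-1+\rho\xi,\qquad L=W(\rho)+bM .
\]
At a crossing, $L=bV(\xi)$. Along \eqref{rel} we have
\[
W(\rho)'=-\xi'\rho',\qquad bM'=\xi'\rho'+b\xi\rho',\qquad \xi\rho'=b(M+U),\qquad b'=-\theta b^2 .
\]
Adding up, we obtain the main identity
\begin{equation}\label{Lprime}
L'=b^2U+(1-\theta)\,b^2M .
\end{equation}

\begin{lemma}\label{tools}
The following hold, with constants independent of the solution.

\smallskip
\noindent{\rm(a)} If $0<\rho\le5$, then $M\ge-16$, $c(\rho-1)^2\le W\le2L$ and $|bM|\le L$. Moreover $L>0$ unless $(\xi,\rho)=(0,1)$.

\smallskip
\noindent{\rm(b)} If \eqref{region} holds on $[\tau_1,\tau_2)$ and $0\le k<1$, then $\int_{\tau_1}^{\tau_2}\tau^kb^2U\,d\tau\le C_k\,\tau_1^{k-1}\log\tau_1$.

\smallskip
\noindent{\rm(c)} Fix $L_1<1/m$. For large $\tau$, the conditions $0<\rho\le5$ and $L\le L_1$ imply $c\le\rho\le4$, $be^{-\xi}\le10$ and $\xi\le C\tau$, where $c$ and $C$ depend on $L_1$.
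\end{lemma}

\begin{proof}
(a) Minimising over $\xi$ gives $M\ge\rho-1-\rho\log\rho\ge-(\rho-1)^2$. Also $W\ge c(\rho-1)^2$, because $W$ is uniformly convex on $(0,5]$ with minimum $W(1)=0$. Hence $L\ge(1-Cb)W\ge W/2$, and $|bM|=|L-W|\le L$. If $L=0$, then $\rho=1$ and $V(\xi)=0$.

(b) By \eqref{region}, $U\le1+e^{-\xi}\log(10/b)$. On an interval $I\subset[\tau,2\tau]$ where \eqref{region} holds, $\int_Ibe^{-\xi}=\int_I(b\rho-\rho')\le C$. So $\int_Ib^2U\le C\tau^{-1}\log\tau$. It remains to sum over dyadic intervals.

(c) We have $W\le L_1/(1-Cb)$, which stays below a constant less than $1/m$ for large $\tau$. Since $W(0)=W((N/m)^N)=1/m$, we get $c\le\rho\le4$. The other bounds follow from $bM\le L\le1$, because $M\ge\frac12e^{-\xi}-C$, and $M\ge c\xi-1$ when $\xi\ge0$.
\end{proof}

Away from the critical index, these facts determine the size of $L$. Put
\begin{equation}\label{sigma}
\sigma=\frac13+\frac{2N}{3q}.
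\end{equation}

\begin{prop}\label{decay}
Let $q\ne N$ and let $u\ne u_*$ be a singular solution. Then $H:=W(\rho)+bV(\xi)$ tends to $0$. Moreover, there are a positive function $J\sim H$ and a constant $c_1>0$ such that, for large $\tau$,
\begin{equation}\label{Jprime}
J'=c_1b^2U+\big(\sigma-1+O(\eta)\big)\frac J\tau ,
\end{equation}
where $\eta=|\theta-q/N|+|\tau b-N/q|+b^{1/2}+|\rho-1|\to0$.
\end{prop}

\begin{proof}
{\it Step 1: $L\to0$.}
By \eqref{Lprime} and Lemma \ref{tools}(a),(b), $L'$ is the sum of $(1-\theta)b^2|M|$ and an integrable function. The factor $1-\theta$ has a nonzero limit. At downward crossings, $0\le L\le be^{-\xi}\le10$. It follows that
\begin{equation}\label{Mint}
\int^\infty b^2|M|\,d\tau<\infty ,
\end{equation}
and that $L$ has a finite limit.

Suppose that this limit is positive. At the upward crossings $\tau_n$ we have $L=bV(\xi)\le b\xi$. So $\xi(\tau_n)\ge2c\tau_n$ for some $c\in(0,1)$ and all large $n$. Since $\xi'\ge-1$, we get $\xi\ge c\tau_n$ on $I_n=[\tau_n,(1+c)\tau_n]$. Also $\rho\ge1$ on $I_n$, because $\rho'>0$ whenever $\rho\ge1$ and $\xi>0$. Hence $M\ge c\tau_n-1$ on $I_n$, and $\int_{I_n}b^2M$ stays away from $0$. This contradicts \eqref{Mint}. So $L\to0$, and $\rho\to1$ by Lemma \ref{tools}(a).

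{\it Step 2: The function $J$.}
Let $G=b\xi(\rho-1)$, so that $L=H+G$. From $|\xi|\le C(\sqrt V+V)$ and $|\rho-1|\le C\sqrt W$ we get
\[
|G|\le C\big(b^{1/2}+|\rho-1|\big)H\le C\eta H .
\]
Put $c_1=(2+q/N)/3$ and $J=H+c_1G$. Then $J\sim H\sim L$, and these functions are positive for large $\tau$. With $K=(\rho-1)(1-\rho^{-1/N})$, system \eqref{rel} gives
\[
G'=-\theta bG-bK+b^2(M+U).
\]
Since $J=L+(c_1-1)G$, identity \eqref{Lprime} yields
\[
J'=c_1b^2U+b\big[(1-c_1)K+(c_1-\theta)\,bM+(1-c_1)\theta G\big].
\]
Now $K=2W(1+O(\eta))$ and $bM=bV+G$. The constant $c_1$ was chosen so that $2(1-c_1)=c_1-q/N=\frac23(1-q/N)$. So the bracket equals $\big(\frac23(1-q/N)+O(\eta)\big)J$. As $\tau b=N/q+O(\eta)$, this is \eqref{Jprime}.
\end{proof}

\section{Uniqueness in the supercritical case}

Here we answer (Q2) for $q<N$. We continue $u_*$ to the ball $B_{R_*}$ on whose boundary it equals $y_0$.

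\begin{theorem}\label{uniq}
Let $f$ have index $q<N$. Then:

\smallskip
\noindent{\rm(i)} $u_*$ is the only singular solution;

\smallskip
\noindent{\rm(ii)} $u_\gamma\to u_*$ in $C^1_{\rm loc}(B_{R_*}\setminus\{0\})$ as $\gamma\to\infty$.
\end{theorem}

\begin{proof}
(i) We have $\sigma>1$. If there were a singular solution $u\ne u_*$, then \eqref{Jprime} would make the positive function $J$ eventually increasing. But $J\to0$.

(ii) The pair $(\xi,\rho)$ of $u_\gamma$ is defined on $[\tau_0,T)$, where $T=t_*(\gamma)$. As $\tau\uparrow T$ we have $\xi\to\infty$, and $\rho\le C_\gamma e^{-N\xi/m}$ by \eqref{mass}. Hence $L\to1/m-b(T)$. Put
\[
I_\gamma=\int_{T/2}^Tb^2|M|\,d\tau .
\]
We may assume that $1-\theta\ge c_0>0$. By \eqref{Lprime} and $M\ge-16$,
\begin{equation}\label{gap}
L(\tau)\le\frac1m+\frac C\tau-c_0I_\gamma\qquad\text{for }\tau_0\le\tau\le T/2 .
\end{equation}

{\it Step 1: The last descent of $\rho$ is short.}
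Let $(T',T)$ be the largest interval of this form in $(T/2,T)$ on which $\rho\le1/2$. There $\xi$ increases. Formula \eqref{avg} holds with upper limit $T$, and it gives $\rho\le e^{-\xi}$ on $(T',T)$. Thus
\[
\xi'\ge\max\{2^{1/N},e^{\xi/N}\}-1\qquad\text{on }(T',T).
\]
Since $\xi\ge-C\log T$ by \eqref{region}, it follows that $T-T'\le C\log T$. So $\rho(T')=1/2$ for large $\gamma$. From $\rho'\le b\rho$ we deduce that $\rho\ge c>0$ on $[T/2,T']$.

{\it Step 2: $\liminf_{\gamma\to\infty}I_\gamma>0$.}
Suppose that $I_\gamma\to0$ along a sequence. By \eqref{Lprime} and Lemma \ref{tools}(b), $L\to1/m$ uniformly on $[T/2,T)$. Hence $\int_{T/2}^Tb\,|W-1/m|\,d\tau\to0$. Now
\[
W-\frac1m=-\frac\rho m\,(1+N\xi'),
\]
so Step 1 gives $\int_{T/2}^{T'}|1+N\xi'|\,d\tau=o(T)$. For $\tau\in[T/2,3T/4]$ and large $\gamma$ we obtain
\[
\xi(\tau)=\xi(T')+\frac{T'-\tau}N+o(T)\ge\frac T{5N}.
\]
Thus $M\ge cT$ on this interval, which contradicts $I_\gamma\to0$.

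{\it Step 3: Passing to the limit.}
By \eqref{gap} and Step 2, there are $L_1<1/m$ and $\tau_1$ such that $L\le L_1$ on $[\tau_1,T/2]$ for all large $\gamma$. By Lemma \ref{tools}(c), after enlarging $\tau_1$, any sequence $\gamma_n\to\infty$ has a subsequence along which $(\xi,\rho)$ converges to a solution of \eqref{rel} on $[\tau_1,\infty)$. By (i), this limit is $(0,1)$. So the solutions of \eqref{sys} associated with $u_\gamma$ converge to that of $u_*$, locally uniformly on $[y_0,\infty)$. Inverting $t(y)$ gives (ii).
\end{proof}

Taking $y_0=0$ and rescaling with $\lambda=R^N$, we obtain the following consequence. For $N=2$ it gives the property listed as (b) in the introduction of \cite{Ku}.

\begin{cor}
Let $f>0$ on $[0,\infty)$ have index $q<N$. The problem
\begin{equation}\label{dir}
-\Delta_Nu=\lambda f(u)\ \text{ in }B_1,\qquad u=0\ \text{ on }\partial B_1
\end{equation}
has exactly one pair $(\lambda,u)$ with $\lambda>0$ and $u$ positive, radial and unbounded. The branch of bounded radial solutions converges to this pair as $u(0)\to\infty$.
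\end{cor}

\section{Multiplicity and asymptotic behaviour when $q\ge N$}

We first complete the answer to (Q2).

\begin{theorem}\label{mult}
Assume that $q>N$, or that $q=N$ and $(g_3)$ holds. For every small $r_0>0$, each radial solution whose Cauchy data at $r_0$ are close enough to those of $u_*$ is a singular solution. If $f>0$ on $[0,\infty)$, there is an open interval of values of $\lambda$ for each of which \eqref{dir} has uncountably many unbounded radial solutions.
\end{theorem}

\begin{proof}
Fix $0<L_0<L_1<1/m$. Start \eqref{rel} at a large $\tau_1$ with $\rho<5$ and $L\le L_0$. As long as $\rho\le5$ and $L\le L_1$, Lemma \ref{tools}(c) gives \eqref{region} and $\rho\le4$.

If $q>N$, then $\theta>1$ and $(1-\theta)b^2M\le Cb^2$. If $q=N$, then $|(1-\theta)b^2M|\le C\tau^{-1-\delta}L$. In both cases, \eqref{Lprime} and Lemma \ref{tools}(b) give
\[
L(\tau)\le L_0+C\tau_1^{-\delta}<L_1
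\]
for some $\delta>0$, provided $\tau_1$ is large. So the bounds $\rho\le4$ and $L<L_1$ persist. By Lemma \ref{tools}(c), the solution exists on $[\tau_1,\infty)$.

These data contain a neighbourhood of $(0,1)$. Let $r_0$ be the radius given by $t=\tau_1$. A solution that is close to $u_*$ at $r_0$ reaches the height $u_*(r_0)$ at a nearby radius and with a nearby slope. This proves the first assertion. For the second, the flow of \eqref{sys} carries the neighbourhood back to an open subset of $Q$ at $y=0$, and $\lambda=N^Nz(0)$.
\end{proof}

Theorems \ref{princ} and \ref{uniq} answer (Q3) for $u_*$, and hence completely for $q<N$. We now treat the other solutions. Recall that $t=N\log(N/|x|)$ and that $\sigma$ is given by \eqref{sigma}. All limits in the statement are taken as $x\to0$.

\begin{theorem}\label{asym}
Let $q\ge N$ and let $u\ne u_*$ be a singular solution.

\smallskip
\noindent{\rm(i)} The function $u-u_*$ changes sign infinitely often, and
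\[
\liminf X_u=0,\qquad\limsup X_u=\infty,\qquad\limsup\frac{g(u)}t=1 .
\]

\noindent{\rm(ii)} If $q>N$, then $g(u)/t\to1$. If $(g_3)$ also holds, there is $A\in(0,\infty)$ such that
\[
\limsup\frac{X_u}{t^\sigma}=\limsup\frac{\log(1/X_u)}{t^\sigma}=A .
\]

\noindent{\rm(iii)} If $q=N$ and $(g_3)$ holds, then $\liminf g(u)/t\in[0,1)$. Every value in $(0,1)$ is attained by some singular solution.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{osc}, $\xi$ changes sign infinitely often, and hence so does $u-u_*$. Since $t=\tau+\xi\ge\tau-C\log\tau$ and $\tau\sim g(u)$, we also get $\limsup g(u)/t=1$. For large $\tau$ we have $\theta\ge3/4$. Then \eqref{Lprime} and $W\le2L$ give
\[
(L/b)'=L-(1-\theta)W+bU\ge L/2 .
\]
Since $\int^\infty b=\infty$, it follows that $L/b\to\infty$. At crossings $L/b=V(\xi)$. So $\xi\to+\infty$ along the upward crossings and $\xi\to-\infty$ along the downward ones. Finally, $X_u\sim e^{-\xi}$.

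(ii) By Proposition \ref{decay}, $bV(\xi)\to0$. Hence $\xi=o(\tau)$ and $t\sim\tau\sim g(u)$.

Now assume $(g_3)$, and put $k=1-\sigma\in(0,2/3)$. By \eqref{Jprime}, $(\tau^{k/2}J)'\le c_1\tau^{k/2}b^2U$ for large $\tau$. The right-hand side is integrable by Lemma \ref{tools}(b). So $J=O(\tau^{-k/2})$ and $\rho-1=O(\tau^{-k/4})$. Thus $\eta=O(\tau^{-\delta})$ for some $\delta>0$, and
\[
(\tau^kJ)'=c_1\tau^kb^2U+O(\tau^{-1-\delta})\,\tau^kJ .
\]
The first term on the right is nonnegative and integrable. By Gronwall's lemma, $\tau^kJ$ has a finite positive limit. Therefore $H/b\sim A\tau^\sigma$ for some $A\in(0,\infty)$.

We have $V(\xi)\le H/b$, with equality at every crossing. Since $V(\xi)\sim\xi$ as $\xi\to+\infty$ and $V(\xi)\sim e^{-\xi}$ as $\xi\to-\infty$, both upper limits equal $A$.

(iii) {\it Step 1: The limit of $L$.}
Here $L'=b^2U+O(\tau^{-1-\delta})L$, so $L\to L_\infty\in(0,\infty)$. Consider the minimum of $\rho$ between a downward crossing and the next upward crossing. There $e^{-\xi}=\rho<1$, so $M$ is bounded. Along these minima, therefore,
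\begin{equation}\label{minima}
W(\rho)\to L_\infty .
\end{equation}
Since $W<1/m$ on $(0,1)$, the number $\Gamma=1-mL_\infty$ lies in $[0,1)$.

{\it Step 2: $\liminf g(u)/t=\Gamma^{1/m}$.}
As $\tau b\to1$ and $\tau\sim g(u)$, we must show that $\limsup(1+b\xi)=\Gamma^{-1/m}$, which is read as $\infty$ if $\Gamma=0$. Where $\xi\ge0$, we have $L=W+b\rho\xi+O(b)$, that is,
\begin{equation}\label{crit}
m\rho\,(1+b\xi)=N\rho^{m/N}-\Gamma+o(1).
\end{equation}
For $0<\Gamma'<\Gamma$, Young's inequality gives $N\rho^{m/N}-\Gamma'\le m\rho\,(\Gamma')^{-1/m}$. This proves the upper bound.

For the lower bound, let $\rho_1\in(0,1)$ satisfy $W(\rho_1)<L_\infty$. By \eqref{minima}, the late minima of $\rho$ lie below $\rho_1$. So there are arbitrarily late times with $\rho=\rho_1$ and $\rho'\ge0$, and at these times $\xi>0$. By \eqref{crit},
\[
\limsup\,(1+b\xi)\ge\frac{N\rho_1^{m/N}-\Gamma}{m\rho_1}.
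\]
If $\Gamma=0$, let $\rho_1\to0$. If $\Gamma>0$, take $\rho_1=\Gamma^{N/m}$. This choice is allowed, because $mW(\rho_1)=1+m\Gamma^{N/m}-N\Gamma<1-\Gamma$, and it gives the bound $\Gamma^{-1/m}$.

{\it Step 3: All values occur.}
Given $L^\circ\in(0,1/m)$, choose $L^\circ<L_0<L_1<1/m$ and a large $\tau_1$. Consider the data $\rho(\tau_1)=1$, $\xi(\tau_1)=\xi_1$, where $\xi_1\ge0$ and $b(\tau_1)V(\xi_1)\le L_0$. By the proof of Theorem \ref{mult}, they give singular solutions with $L\le L_1$. For these solutions $|L(\tau)-L_\infty|\le C\tau^{-\delta}$, with $C$ independent of $\xi_1$ and $\tau_1$. So $L_\infty$ depends continuously on $\xi_1$. It vanishes at $\xi_1=0$, and at the other endpoint it is at least $L_0-C\tau_1^{-\delta}>L^\circ$. Hence it takes the value $L^\circ$.
\end{proof}

For $g(y)=y^\mu$ we have $X_u=\frac{\mu^N}{m(\mu-1)}\,u^{N(\mu-1)+1}e^{u^\mu-t}$, and the results above take the following form.

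\begin{cor}\label{model}
Let $f(u)=e^{u^\mu}$ with $\mu>1$. There is exactly one singular solution $u_*$ with
\begin{equation}\label{exp}
u_*^\mu=t-\Big(N-\frac{N-1}\mu\Big)\log t+\log\frac{(N-1)(\mu-1)}{\mu^N}+o(1).
\end{equation}

\noindent{\rm(i)} If $\mu>N/(N-1)$, there is no other singular solution.

\smallskip
\noindent{\rm(ii)} If $\mu=N/(N-1)$, every other singular solution satisfies $\liminf u/u_*<\limsup u/u_*=1$. The lower limit takes every value in $(0,1)$.

\smallskip
\noindent{\rm(iii)} If $\mu<N/(N-1)$, there are uncountably many other singular solutions. Each satisfies $u/u_*\to1$ and, for some $A\in(0,\infty)$,
\[
\liminf\frac{u^\mu-u_*^\mu}{t^\sigma}=-A,\qquad\limsup\big(u^\mu-u_*^\mu-\sigma\log t\big)=\log A,
\]
where $\sigma=\frac13+\frac{2N(\mu-1)}{3\mu}$.
\end{cor}

\begin{remark}
For $f=e^{u^\mu}$ this decides the alternative in \cite[Corollary 6.2]{GGP}. Its oscillatory case occurs exactly when $\mu=N/(N-1)$ and $u\ne u_*$. Note also that the constant term in \eqref{exp} is negative. So the endpoint exponent $N-(N-1)/\mu$ must be excluded from the boundedness criterion in \cite[Corollary 7.6]{GGP}.
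\end{remark}

\end{document}
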